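\documentclass[11pt,oneside]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb,mathpazo}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\hyp}{\mathrm{hyp}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The infinite time Glimm--Effros dichotomy and the degree relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We prove that an infinite time enumerable equivalence relation either
  embeds $E_0$ continuously or has an infinite time computable selector,
  and that the same holds with eventual computability throughout.  This
  strengthens the Silver dichotomy of Coskey and Hamkins and answers a
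  question of theirs.  The dichotomy fails for infinite time decidable
  relations, even when all classes have at most two elements.  We also
  show that the hyperarithmetic, infinite time and eventual degree
  relations, together with $\aleph_1$ many time-bounded degree relations,
  are pairwise incomparable under universally measurable reductions.  In
  particular, the universal countable Borel equivalence relation reduces
  to none of them.
\end{abstract}
\maketitle

\section{Introduction}

Two dichotomies govern the bottom of the hierarchy of Borel equivalence
relations.  By Silver's theorem, a Borel relation with uncountably many
classes lies above equality on $2^\omega$.  By the Glimm--Effros dichotomy
of Harrington, Kechris and Louveau \cite{HKL}, a Borel relation which is
not reducible to equality lies above the relation $E_0$ of agreement in
all but finitely many places.  Among the Borel relations with countable
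classes there is also a most complicated one, the universal relation
$E_\infty$.

Coskey and Hamkins \cite{CH} asked how much of this picture survives when
Borel functions are replaced by the functions which an infinite time
Turing machine computes, or eventually computes.  They call a relation
\emph{enumerable} if such a machine can list the class of any given real,
and \emph{eventually enumerable} if the machine's output stabilizes on
such a list.  They proved a Silver dichotomy and a universality theorem
which together place every eventually enumerable relation between equality
and $E_\infty$.  They left open whether the Glimm--Effros dichotomy holds
for either class, and where in this interval the infinite time degrees
lie.

Our main result, Theorem~\ref{thm_main}, establishes the dichotomy for
both classes in a strong form.  If $E_0$ does not embed continuously, then
a machine can choose, or eventually choose, one point from each class, and
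it needs no parameter beyond the one used for the enumeration.  The
closest earlier dichotomies beyond the Borel setting are those of Hjorth
and Kechris \cite{HK} for analytic relations in the presence of sharps,
and of Kanovei \cite{Kan1} in the Solovay model.  There the invariants are
transfinite binary sequences, and the reductions are only required to be
definable.  For general $\Sigma^1_2$ relations the dichotomy can fail
\cite{Kan2}.  We work in \textsf{ZFC}, and we show that enumerability
cannot be weakened to decidability.

We then turn to the degree relations.  Slaman and Steel showed that
arithmetic equivalence is universal (see \cite{MSS}).  Marks \cite{Marks}
determined which of its analogues for transfinite iterates of the jump are
\emph{uniformly} universal.  Very recently, Steifer \cite{St} proved that
Turing equivalence is not universal.  He shows by a majority vote argument
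that a countable-to-one Borel homomorphism of Turing equivalence has
cofinal range, and then applies Martin's cone theorem to that range.  The
last step is not available for the reductions considered here, whose
ranges need not be Borel.  We build on his voting method, and use it to
recover from a typical value of a homomorphism a fixed \emph{measure}
which is close to the distribution of the values.  This describes the
homomorphism up to a change of variable, and it yields incomparability as
well as non-universality (Theorem~\ref{thm_antichain}).  As a result we
answer four more questions from \cite{CH}: the relation $E_0$ reduces to
both infinite time degree relations, $E_\infty$ reduces to neither, the
time-bounded degree relations are not linearly ordered, and (by a separate
argument) the eventual degree relation is not eventually reducible to
isomorphism of countable structures.

In Section~\ref{sec_comp} we recall what we need about the machines, and
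attach Polish topologies to their computations.  Section~\ref{sec_enum}
contains the dichotomy and the example which limits it.  In
Section~\ref{sec_deg} we derive the results on degree relations from a
structure theorem for homomorphisms, which is proved in
Section~\ref{sec_tools}.

\section{Infinite time computations and their topologies}\label{sec_comp}

We use the machines of Hamkins and Lewis \cite{HL} and the conventions of
\cite{CH}, and we usually drop the words ``infinite time.''  At a limit
time the head returns to the left, the machine enters a fixed state, and
each cell takes the $\limsup$ of its earlier values.  Computable and
eventually computable functions may use a real parameter, and they give
rise to the reducibilities $\leq_c$ and $\leq_e$.  Both classes of
functions are closed under composition.  Eventually computable partial
functions and their domains are absolutely $\mathbf\Delta^1_2$
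\cite[\S2]{CH}, so they are universally measurable and have the Baire
property (see \cite{FN}).

We write $\mu$ for the coin-flipping measure on $2^\omega$, $[s]$ for the
basic open set given by a finite string $s$, and $x+y$ for coordinatewise
addition modulo $2$.  The notation $E\sqsubseteq F$ means that there is a
continuous injective reduction from $E$ to $F$.

The ordinals with codes that are writable, eventually writable and
accidentally writable from $y$ are those below $\lambda^y$, $\zeta^y$ and
$\Sigma^y$, respectively.  We need two results about these ordinals.

\begin{thm}[Welch \cite{W1,W2}]\label{thm_welch}
  A computation on input $y$ which halts does so before time $\lambda^y$,
  and one whose output stabilizes does so before time $\zeta^y$.  Moreover
  $L_{\zeta^y}[y]\prec_{\Sigma_2}L_{\Sigma^y}[y]$, and $L_{\Sigma^y}[y]$
  is the first level of $L[y]$ which has an earlier level as a
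  $\Sigma_2$-elementary substructure.
\end{thm}

\begin{thm}[Welch; see {\cite[\S4]{CH}}]\label{thm_cohen}
  If $x$ is Cohen generic over $L_{\Sigma^z}[z]$, then
  $\zeta^{z\oplus x}=\zeta^z$.  On the set of such $x$, the content of a
  given cell at a given time below $\Sigma^z$, in the run of a given
  program on $z\oplus x$, is a continuous function of $x$.
\end{thm}

The second assertion expresses the correctness of the Boolean-valued
computation by which the first is proved in \cite{CH}.

For the rest of this section, fix a parameter $z$ and a program which
never halts.  Number the cells of all the tapes by natural numbers.  For
countable ordinals $\beta<\xi$, put
\[B(i,\beta,\xi)=\{x:\text{on input $x$, cell $i$ shows $0$ at all times in }
  [\beta,\xi)\}.
\]
Let $\tau_\theta$ be the topology generated by these sets and their
complements for $\xi\leq\theta$.  For limit $\theta$, define
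$\tau_{<\theta}$ in the same way using $\xi<\theta$.

\begin{lem}\label{lem_polish}
  For $1\leq\theta<\omega_1$, these topologies are Polish and refine the
  usual one.
\end{lem}

\begin{proof}
  The union of an increasing sequence of Polish topologies generates a
  Polish topology, and a Polish topology remains Polish when countably
  many closed sets are declared open \cite[Lemmas~13.2 and~13.3]{Ke95}.
  We argue by induction, starting from the usual topology $\tau_1$.

  If $\theta$ is a limit, then $\tau_{<\theta}$ is Polish.  Each
  $B(i,\beta,\theta)=\bigcap_{\beta<\xi<\theta}B(i,\beta,\xi)$ is closed
  in it, so $\tau_\theta$ is Polish too.  To pass from $\tau_\theta$ to
  $\tau_{\theta+1}$ we need only make the sets $B(i,\theta,\theta+1)$
  clopen.  For limit $\theta$, such a set equals
  $\bigcup_{\beta<\theta}B(i,\beta,\theta)$ by the limit rule, and so its
  complement is $\tau_\theta$-closed.  Otherwise $\theta=\theta_0+n$,
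  where $1\leq n<\omega$ and $\theta_0$ is zero or a limit.  The state and
  head position at time $\theta_0$ do not depend on the input.  Hence cell
  $i$ at time $\theta$ is determined by finitely many cells at time
  $\theta_0$, and the set is already clopen.
\end{proof}

For countable limit ordinals $\zeta<\Sigma$, let $G(\zeta,\Sigma)$ be the
set of inputs on which
\begin{itemize}
\item each cell showing $0$ at time $\zeta$ shows $0$ throughout
  $[\zeta,\Sigma)$, and
\item each cell showing $1$ at time $\zeta$ shows $1$ cofinally often
  below $\Sigma$.
\end{itemize}
The point of the next lemma is that this set is Polish in a topology whose
basic sets mention only ordinals strictly below $\Sigma$.  These will be
ordinals through which a machine can search.

\begin{lem}\label{lem_loop}\
  \begin{enumerate}
  \item $G(\zeta,\Sigma)$ is $G_\delta$ in $\tau_{<\Sigma}$.
  \item If $x\in G(\zeta,\Sigma)$ and the output on $x$ stabilizes, then
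    its final value is the output at time $\zeta$.
  \item If $z\oplus x\leq_Ty$, then $x\in G(\zeta^y,\Sigma^y)$.
  \end{enumerate}
\end{lem}

\begin{proof}
  For each cell, the first requirement is closed and the second is
  $G_\delta$, which gives (1).  If $x\in G(\zeta,\Sigma)$, then the
  configurations at times $\zeta$ and $\Sigma$ agree, so the segment of
  the run between them repeats.  The same configuration appears at any
  limit of repetitions, since its zeros are never disturbed and its ones
  recur.  It therefore appears unboundedly often, which gives (2).

  For (3), the run on $x$ has the same $\Delta_1$ definition over
  $L_{\zeta^y}[y]$ and $L_{\Sigma^y}[y]$.  If a cell shows $0$ at time
  $\zeta^y$, then for some $\beta<\zeta^y$ the smaller structure satisfies
  the $\Pi_1$ statement that it shows $0$ from $\beta$ on.  If it shows
  $1$, then the smaller structure satisfies the $\Pi_2$ statement that it
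  shows $1$ unboundedly often.  Both statements pass to the larger
  structure by Theorem~\ref{thm_welch}.
\end{proof}

\section{A dichotomy for enumerable equivalence relations}\label{sec_enum}

An equivalence relation $E$ on $2^\omega$ is (eventually) enumerable in
$z$ if there is a function $x\mapsto\langle f_n(x)\rangle_{n\in\omega}$,
(eventually) computable with parameter $z$, such that
$[x]_E=\{f_n(x):n\in\omega\}$ for all $x$.  A \emph{selector} for $E$ is a
function which is constant on each class, with value in that class.  In
particular, it is a reduction from $E$ to equality.

\begin{thm}\label{thm_main}
  Let $E$ be eventually enumerable in $z$.  Then exactly one of the
  following holds.
  \begin{enumerate}
  \item $E$ has a selector which is eventually computable with parameter
    $z$.
  \item $E_0\sqsubseteq E$.
  \end{enumerate}
  If $E$ is enumerable in $z$, then the selector in \textup{(1)} can be
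  taken to be computable with parameter $z$.
\end{thm}

This contains the Silver dichotomy of \cite{CH}.  Indeed, a selector as in
(1) is countable-to-one and continuous on a comeager set, so it is
injective on a perfect set.

The embedding in (2) will come from the classical construction of Glimm
and Effros, in the following form.

\begin{thm}[see {\cite[Theorem~3.4.5]{BK}}]\label{thm_bk}
  Suppose that a group acts by homeomorphisms on a perfect Polish space,
  with a dense orbit.  If $F$ is a meager equivalence relation containing
  the orbit relation, then $E_0\sqsubseteq F$.
\end{thm}

By the Kuratowski--Ulam theorem, $F$ is automatically meager if it has
countable classes and the Baire property.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
  The alternatives exclude one another, because there is no measurable
  reduction from $E_0$ to equality.

  We first apply the Feldman--Moore argument, as in \cite[\S4]{CH}.  For
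  $m,n\in\omega$ and incompatible strings $s,t$, consider the involution
  which exchanges $x\in[s]$ and $y\in[t]$ whenever $f_m(x)=y$ and
  $f_n(y)=x$, and fixes all other points.  These involutions define an
  action of the free group $\Gamma$ on countably many generators, whose
  orbit relation is $E$.  The function
  \[x\mapsto\bar x=\langle\gamma x\rangle_{\gamma\in\Gamma}\]
  is eventually computable with parameter $z$, and it is computable if the
  enumeration is.  Fix a program which eventually computes it and never
  halts, and use the notation of Section~\ref{sec_comp} for this program.

  A \emph{test} is a finite list of conditions on a real $y$, each of the
  form $\gamma y\in B(i,\beta,\xi)$ or $\gamma y\notin B(i,\beta,\xi)$.
  Using a computable numbering of $\Gamma$, regard tests as finite
  sequences of ordinals.  Order them by largest entry, then by length, and
  then lexicographically.  This is a well-order, and for each $\theta$ the
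  tests with all entries below $\theta$ form an initial segment.  Say that
  a test \emph{succeeds} on an $E$-class if exactly one member of the
  class passes it.

  Assume that $E_0\not\sqsubseteq E$.  We claim that for every $x$, some
  test with entries below $\Sigma^{z\oplus\bar x}$ succeeds on $[x]_E$.
  Write $\zeta=\zeta^{z\oplus\bar x}$ and $\Sigma=\Sigma^{z\oplus\bar x}$,
  and give $G=G(\zeta,\Sigma)$ the topology $\tau_{<\Sigma}$.  By
  Lemmas~\ref{lem_polish} and~\ref{lem_loop}, $G$ is Polish, and each map
  $y\mapsto\gamma y$ is continuous from $G$ to Cantor space with its usual
  topology.  It follows that
  \[\{\langle y_\gamma\rangle\in G^\Gamma:
    y_\gamma=\gamma y_1\text{ for all }\gamma\}
  \]
  is closed in $G^\Gamma$, and hence Polish.  The map $y\mapsto\bar y$
  identifies this space with
  \[P=\{y:[y]_E\subseteq G\}.\]
  The resulting topology on $P$ refines the usual one, and the tests with
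  entries below $\Sigma$ define a basis for it.  The group $\Gamma$ acts
  on $P$ by homeomorphisms, since it only permutes the coordinates of
  $\bar y$.  Finally, $[x]_E\subseteq P$ by Lemma~\ref{lem_loop}(3).

  If the claim failed, then $[x]_E$ would have no isolated points as a
  subspace of $P$.  Its closure would be an invariant perfect Polish space
  with a dense orbit, and Theorem~\ref{thm_bk} would give
  $E_0\sqsubseteq E$.  This proves the claim.

  Now take the least test which succeeds on $[x]_E$, and let $h(x)$ be the
  member of the class which passes it.  Then $h$ is a selector, and it
  remains to compute $h(x)$ from $z\oplus\bar x$.  Simulate all programs
  on $z\oplus\bar x$, pausing at each step to check whether any simulated
  tape codes an infinite ordinal $\theta$.  Use each such code to record
  the first $\theta$ steps of our fixed program on every entry of
  $\bar x$.  Since $\gamma(\gamma'x)$ is the entry with index
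  $\gamma\gamma'$, this record shows which entries pass which tests below
  $\theta$.  If one of these tests succeeds, output the real which passes
  the least one that does, and halt.  Otherwise resume the simulation.

  The codes encountered are cofinal in $\Sigma^{z\oplus\bar x}$, so the
  procedure halts by the claim.  Its output is $h(x)$, because the tests
  examined form an initial segment.  Composing with $x\mapsto\bar x$ gives
  both versions of the theorem.
\end{proof}

Coskey and Hamkins observed that the classical dichotomies fail for
decidable relations because some of these have exactly $\aleph_1$ classes,
and they raised the possibility that this is the only obstruction
\cite[\S3]{CH}.  There is in fact another one.  We adapt the lost melody
construction of \cite{HL} so that two generic reals can be recognized
together, although neither can be recognized alone.

\begin{prop}\label{prop_sharp}
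  There is a decidable equivalence relation $E$, all of whose classes have
  at most two elements, such that $E\not\leq_e\mathord{=}$ and
  $E_0\not\leq_eE$.
\end{prop}

\begin{proof}
  By Theorem~\ref{thm_welch}, $L_{\Sigma^z}[z]$ is the first level of
  $L[z]$ satisfying a certain sentence.  It is therefore pointwise
  definable from $z$, and so the $L[z]$-least code $c_z$ for $\Sigma^z$
  lies in $L_{\Sigma^z+\omega}[z]$.  The relation $w=c_z$ is decidable.
  One checks that $w$ codes an ordinal $\theta$, builds
  $L_{\theta+\omega}[z]$, and checks there that $\theta=\Sigma^z$ and that
  $w$ is its least code.

  From $z\oplus c_z$ we can list the dense open sets coded in
  $L_{\Sigma^z}[z]$, together with their translates by $c_z$, and compute
  by a fixed procedure a real $a_z$ lying in all of them.  Then $a_z$ and
  $b_z=a_z+c_z$ are each Cohen generic over $L_{\Sigma^z}[z]$.  Fix a
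  computable sequence of pairs $(s_n,t_n)$ of finitely supported reals
  which is dense in $2^\omega\times2^\omega$, with the $s_n$ pairwise
  distinct and the $t_n$ pairwise distinct.  Let the nontrivial classes of
  $E$ be the pairs
  \[\{z\oplus(a_z+s_n),\ z\oplus(b_z+t_n)\}\qquad(z\in2^\omega,\ n\in\omega).
  \]
  They are disjoint, since $c_z$ has infinite support.  To decide whether
  distinct reals $z\oplus x$ and $z\oplus y$ are related, check for each
  $n$ whether $x+y+s_n+t_n=c_z$, and if so compute $a_z$ and compare.

  Suppose that $f$ reduces $E$ to equality and is eventually computable
  with parameter $z$.  If $x$ is generic over $L_{\Sigma^z}[z]$, then by
  Theorems~\ref{thm_welch} and~\ref{thm_cohen}, $f(z\oplus x)$ is the
  output at time $\zeta^z$, and it depends continuously on the generic
  $x$.  But $f(z\oplus x)=f(z\oplus y)$ for a dense set of pairs of
  generics.  So $f(z\oplus x)$ is the same for all generic $x$, which is
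  absurd.

  Finally, if $g$ were a measurable reduction from $E_0$ to $E$, then
  sending $x$ to the lexicographically least element of
  $\{g(y):y\mathrel{E_0}x\}$ would measurably reduce $E_0$ to equality.
\end{proof}

\section{The degree relations}\label{sec_deg}

Write $x\leq_\infty y$ if some program without parameters computes $x$ on
input $y$, and $x\leq_{e\infty}y$ if one eventually does so.  Write
$x\leq_\alpha y$ if one computes $x$ from $y$ in fewer than $\alpha$
steps.  Recall that $x\leq_\hyp y$ holds exactly when one does so in fewer
than $\omega_{1,ck}^y$ steps, and that for countable additively closed
$\alpha$ the relation $\equiv_\alpha$ is a countable Borel equivalence
relation \cite[\S4]{CH}.

\begin{defn}
  The \emph{iterable reducibilities} are the relations $\leq_\alpha$,
  where $\alpha=\omega^\eta$ for a countable limit ordinal $\eta$,
  together with $\leq_\hyp$, $\leq_\infty$ and $\leq_{e\infty}$.  We list
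  them in this order, with the $\leq_\alpha$ ordered by $\alpha$.  If
  $\preceq$ is one of them, then $\approx$ denotes its degree relation.
\end{defn}

For these $\alpha$ we have $\omega^2\cdot\alpha=\alpha$, and
$\omega^2\cdot\beta\cdot\omega<\alpha$ whenever $\beta<\alpha$.  Each
iterable reducibility is a preorder containing arithmetic reducibility.
The predecessors of a real $y$ are closed under joins, and they are the
values at $y$ of a fixed countable family of universally measurable
partial functions.

\begin{thm}\label{thm_antichain}
  There is no universally measurable reduction between the degree
  relations of two different iterable reducibilities.
\end{thm}

Thus the relations $\equiv_\alpha$ include an antichain of size
$\aleph_1$, for Borel, computable and eventual reducibility alike.  Some
restriction on $\alpha$ is needed, since $\equiv_{\omega^2}$ is arithmetic
equivalence, which is universal.

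\begin{cor}
  If $\preceq$ is iterable, then $E_0\sqsubseteq\mathord{\approx}$, and
  there is no universally measurable reduction from $\approx$ to $E_0$ or
  from $E_\infty$ to $\approx$.  In particular,
  \[E_0<_e\mathord{\equiv_\infty}<_eE_\infty.\]
\end{cor}

\begin{proof}
  Theorem~\ref{thm_bk}, applied to the group of finite modifications,
  gives $E_0\sqsubseteq\mathord{\approx}$.  Choose an iterable
  $\leq_\alpha$ other than $\preceq$.  Since
  $E_0\sqsubseteq\mathord{\equiv_\alpha}\leq_BE_\infty$, either of the two
  reductions would contradict Theorem~\ref{thm_antichain}.  That
  $\mathord{\equiv_\infty}\leq_eE_\infty$ is shown in \cite[\S4]{CH}.
\end{proof}

Theorem~\ref{thm_antichain} rests on the following description of
homomorphisms.  Part (1) is the counterpart of Steifer's Lemma~3.1 for the
Turing degrees \cite{St}.  Part (2) is what allows us to run a reduction
backwards.

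\begin{thm}\label{thm_structure}
  Let $\preceq$ be iterable and let $u$ be a real.  Let $F$ be a
  $\mu$-measurable, countable-to-one function from a conull subset of
  $2^\omega$ to $2^\omega$, such that $F(x)\approx F(x')$ whenever $x,x'$
  are in its domain and $u\oplus x\equiv_Tu\oplus x'$.  Then:
  \begin{enumerate}
  \item $u\preceq F(x)$ for almost every $x$.
  \item There are a real $c\geq_Tu$, a Borel set $Z$ of positive measure,
    and a Borel injection $R\colon Z\to2^\omega$ such that
    \[F(x)\approx c\oplus R(x)\quad\text{for all }x\in Z,\]
    and such that a Borel set $C\subseteq Z$ is null if and only if $R[C]$
    is null.
  \end{enumerate}
\end{thm}

We postpone the proof to Section~\ref{sec_tools}.  The invariant which
separates the degree relations is the family of sets
\[I_\preceq(p)=\{u:u\preceq p\oplus x\text{ for almost every }x\}.\]
The set $I_\preceq(p)$ contains $p$ and is closed downward under
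$\preceq$.  By the zero-one law, $u$ belongs to it as soon as
$u\preceq p\oplus x$ for a set of $x$ of positive measure.

\begin{lem}\label{lem_ideals}
  Suppose that $\preceq_1$ comes before $\preceq_2$ in the list of
  iterable reducibilities.  Then there is a real $p_0$ such that for all
  $p\geq_Tp_0$, the set $I_{\preceq_1}(p)$ is not closed downward under
  $\preceq_2$.
\end{lem}

\begin{proof}
  We find $p^+\preceq_2p$ outside $I_{\preceq_1}(p)$.  If $\preceq_1$ is
  $\leq_\hyp$ or $\leq_\infty$, then
  $I_{\preceq_1}(p)=\{u:u\preceq_1p\}$, by the relativized theorems of
  Sacks \cite{Sacks} and of Carl and Schlicht \cite[Theorem~1.1]{CS}
  respectively.  So we may take $p^+$ to be the hyperjump of $p$ in the
  first case, and its infinite time jump in the second.

  Suppose that $\preceq_1$ is $\leq_\alpha$, and let $p_0$ code $\alpha$.
  Represent a measurable set $B$ by the numbers $\mu(B\cap[s])$.
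  Complements and countable intersections are arithmetic operations on
  these representations, since martingale convergence gives
  \[\mu\Big([s]\cap\bigcap_{j<k}B_j\Big)=
    \lim_n\sum_{t\supseteq s,\ |t|=n}2^{-n}\prod_{j<k}2^n\mu(B_j\cap[t]).
  \]
  For each program and each time $\xi<\alpha$, consider the sets of $x$
  for which the run on $p\oplus x$ has, at time $\xi$, a given state, a
  given head position, or a $1$ in a given cell.  (A halted machine keeps
  its configuration.)  These sets are obtained from the ones for earlier
  times by countable Boolean operations, nested to a fixed finite depth.
  The table of all their representations is therefore produced by an
  arithmetic recursion along $p_0$.  Each stage takes fewer than
  $\omega^2$ steps, so a machine with input $p$ writes the table in
  $\omega^2\cdot\alpha=\alpha$ steps.

  Let $u\in I_{\leq_\alpha}(p)$.  By countable additivity and the Lebesgue
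  density theorem, there are a program, a time $\xi<\alpha$ and a string
  $s$ such that the output at time $\xi$ is $u$ for more than half of the
  $x\in[s]$.  Then $u$ can be read from the table by taking the majority
  value of each bit.  Diagonalizing against the reals obtained in this way
  from all such triples, we compute a real
  $p^+\notin I_{\leq_\alpha}(p)$ in fewer than $\alpha\cdot2$ steps.  This
  bound is below $\alpha\cdot\omega$ and below $\omega_{1,ck}^p$, so
  $p^+\preceq_2p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_antichain}]
  Let $\preceq$ and $\preceq'$ be different iterable reducibilities, in
  either order, and let $p$ be the real $p_0$ which
  Lemma~\ref{lem_ideals} provides for this pair.  Suppose that $f$ is a
  universally measurable reduction from $\approx$ to $\approx'$.  Then
  $F(x)=f(p\oplus x)$ is measurable and countable-to-one.
  Theorem~\ref{thm_structure}(2), applied to $\preceq'$ with $u=p$, gives
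  $c\geq_Tp$, $Z$ and $R$ such that
  \[f(p\oplus x)\approx'c\oplus R(x)\quad\text{for all }x\in Z.\]
  We shall show that $I_\preceq(p)=I_{\preceq'}(c)$.  This set is then
  closed downward under both reducibilities, contrary to
  Lemma~\ref{lem_ideals}.

  Let $u\in I_\preceq(p)$.  For $x,x'$ in the conull set where
  $u\preceq p\oplus x$, the relation $u\oplus x\equiv_Tu\oplus x'$ implies
  $p\oplus x\approx p\oplus x'$, and hence $F(x)\approx'F(x')$.  By
  Theorem~\ref{thm_structure}(1), $u\preceq'F(x)$ almost everywhere.  So
  $u\preceq'c\oplus r$ for almost all $r\in R[Z]$, and
  $u\in I_{\preceq'}(c)$.

  For the converse, fix a list of the finitely supported reals which
  starts with zero.  Almost every $r$ has a finite modification in $R[Z]$.
  Let $r^*$ be the first one, and put $F'(r)=p\oplus R^{-1}(r^*)$.  This
  function is Borel and countable-to-one, and
  $f(F'(r))\approx'c\oplus r$.  Since $f$ is a reduction,
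  \[c\oplus r\approx'c\oplus r'\implies F'(r)\approx F'(r').\]
  If $u\in I_{\preceq'}(c)$, then Theorem~\ref{thm_structure}(1) applies
  to $F'$ and $\preceq$ as in the previous paragraph, and gives
  $u\preceq F'(r)$ almost everywhere.  So $u\preceq p\oplus x$ for almost
  all $x\in Z$, and $u\in I_\preceq(p)$.
\end{proof}

Unlike $\equiv_\infty$, the relation $\equiv_{e\infty}$ is not eventually
enumerable, and it is asked in \cite[\S5]{CH} whether it is eventually
reducible to isomorphism of countable structures.  A category argument
rules out much more.

\begin{prop}
  The relation $\equiv_{e\infty}$ is not eventually reducible to any
  analytic equivalence relation.
\end{prop}

\begin{proof}
  Suppose that $f$ reduces it to a $\Sigma^1_1(z)$ relation $E$, and that
  $f$ is eventually computed with parameter $z$.  Let $F_\beta(x)$ be the
  output at time $\beta$ on input $z\oplus x$.  By
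  Theorems~\ref{thm_welch} and~\ref{thm_cohen}, there are
  $\beta<\zeta^z$ and a string $s$ such that $F_\beta(x)=f(z\oplus x)$ for
  comeager many $x\in[s]$.  Let $w\leq_{e\infty}z$ code $\beta$, and put
  \[U=\{u:F_\beta(s^\frown x)\mathrel{E}F_\beta(s^\frown(x+u))
    \text{ for comeager many }x\}.
  \]
  The function $F_\beta$ is $\Delta^1_1(z\oplus w)$, and the class
  $\Sigma^1_1(z\oplus w)$ is closed under category quantifiers
  \cite{Ke73}.  So $U$ is $\Sigma^1_1(z\oplus w)$.

  We have $u\in U$ exactly when
  $z\oplus x\equiv_{e\infty}z\oplus(x+u)$ for comeager many $x$.  In that
  case a single program eventually computes $u$ from $z\oplus x$ for
  comeager many $x$ in some $[t]$, and the program and $t$ determine $u$.
  Thus $U$ is countable, and by the effective perfect set theorem its
  members are hyperarithmetic in $z\oplus w$.  But $U$ contains every
  $u\leq_{e\infty}z$, including the hyperjump of $z\oplus w$.
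\end{proof}

\section{Some tools for recovering a measure}\label{sec_tools}

It remains to prove Theorem~\ref{thm_structure}.  We fix an iterable
reducibility $\preceq$ and proceed in three steps.  First we replace
finitely many nonuniform reductions by programs which are usually right.
Next we correct their errors, so that they can be composed indefinitely.
Last we extract a measure from the orbits so obtained.

Guessing a program from finitely many bits, tagging a function to make it
injective, and recursive majority voting all appear in \cite{St}.  The use
of a commuting action with spectral gap is modelled on Popa's rigidity
arguments \cite{Popa}, and the enlargement of the error set in
Lemma~\ref{lem_correct} is a device from fault-tolerant networks
\cite{Upfal}.  Bernoulli shifts of products with a varying factor were
used by Thomas \cite{Th}.

Given a countable indexed family of functions on $2^\omega$, its
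\emph{array at $y$} is the real which lists the values at $y$ of all
finite compositions of the functions, indexed by words.

\begin{lem}\label{lem_approx}
  Let $m$ be a Borel probability measure on $2^\omega$ for which every
  measurable $\approx$-invariant set is null or conull.  Let
  $h_1,\dots,h_k$ be Borel functions with $h_j(y)\preceq y$ almost
  everywhere, and let $\varepsilon>0$.  Then there are total Borel
  functions $\varphi_1,\dots,\varphi_k$ which agree with $h_1,\dots,h_k$
  off a set of measure less than $\varepsilon$, and whose array at $y$ is
  $\preceq y$ for almost every $y$.
\end{lem}

\begin{proof}
  Let $O_{e,\beta}(y)$ be the output tape of program $e$ on input $y$ at
  time $\beta$, or at the halting time if that is earlier.  For countable
  $\beta$ this is a total Borel function.  When $\preceq$ is
  $\leq_\alpha$, call $w$ a \emph{clock} for $\beta$ if $\beta<\alpha$ and
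  some program halts on $w$ at exactly time $\beta$.  In the other three
  cases, call $w$ a clock for $\beta$ if it codes $\beta$.  Let $V_\beta$
  be the set of $y$ such that some $w\preceq y$ is a clock for $\beta$.
  This set is measurable and invariant, and so it is null or conull.  We
  note two facts.
  \begin{enumerate}
  \item[(a)] If $y'\preceq y$, then there are $e$ and $\beta$ such that
    $y\in V_\beta$ and $O_{e,\xi}(y)=y'$ for all $\xi\geq\beta$.
  \item[(b)] If $y\in V_\beta$, then the array of
    $\langle O_{e,\beta}\rangle_{e\in\omega}$ at $y$ is $\preceq y$.
  \end{enumerate}
  In (a), take $\beta$ to be the halting or stabilization time, using
  Theorem~\ref{thm_welch} for $\leq_\infty$ and $\leq_{e\infty}$.  For
  (b), a machine given $y$ and a clock fills in the array by $\omega$ many
  successive simulations of length $\beta$.  This takes at most
  $\omega^2\cdot(\beta+1)\cdot\omega$ steps, which is less than $\alpha$
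  in the case of $\leq_\alpha$, and less than $\omega_{1,ck}^y$ in the
  case of $\leq_\hyp$.

  There is a countable $\theta$ such that almost every $y$ lies in no
  $V_\beta$ with $\beta\geq\theta$.  For $\leq_\alpha$ this is trivial.
  In the other cases, let $\pi$ be one of the countably many measurable
  partial functions which list the predecessors of $y$.  Then $\pi$ is
  Borel on a Borel subset of $\pi^{-1}(WO)$ of full relative measure.  By
  the boundedness theorem, the ordinals coded by its values there are
  bounded, and we take $\theta$ above all these bounds.

  Hence $D=\{\beta:V_\beta\text{ is conull}\}$ is countable, and almost
  every $y$ lies in $V_\beta$ only for $\beta\in D$.  By (a), for almost
  every $y$ and all sufficiently large $\beta\in D$, there are indices
  $e_j$ with $O_{e_j,\beta}(y)=h_j(y)$ for all $j\leq k$.  Fix
  $\beta\in D$ for which this holds off a set of measure less than
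  $\varepsilon/2$.  The least such indices are Borel functions of $y$.  So
  off a further set of measure less than $\varepsilon/2$, they agree with
  functions $e_j(y)$ which depend on a fixed finite set of bits of $y$.
  Put $\varphi_j(y)=O_{e_j(y),\beta}(y)$.  The array of these functions at
  $y$ is Turing computable from the array in (b).
\end{proof}

Now let $u$ and $F$ be as in Theorem~\ref{thm_structure}.  Regard $u$ as a
subset of $\omega$, and let
\[\Lambda=\langle a,b,\bar a,\bar b\mid
  a^{-n}ba^n=\bar a^{-n}\bar b\bar a^n\text{ for }n\in u\rangle.
\]
By the normal form theorem for amalgamated products, the word problem of
$\Lambda$ is Turing equivalent to $u$, and $T=a$ has infinite order.  Let
$S$ consist of the four generators, their inverses and the identity.

Put $\Gamma=\FF_2\times\Lambda$, and identify $\Gamma$ with $\omega$ so
that the group operations are computable in $u$ in the ordinary sense.
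The Bernoulli shift of $\Gamma$ then acts on $(2^\omega,\mu)$, and
$u\oplus\gamma x\equiv_Tu\oplus x$ for all $\gamma$ and $x$.  Restrict $F$
to an invariant conull Borel set on which the action is free and $F$ is
Borel.  By the Lusin--Novikov theorem, this set splits into countably many
Borel pieces on which $F$ is injective.  Prefixing $0^n1$ to the values on
the $n$th piece does not change their degrees, so we may assume that $F$
is injective.

We use $F$ to transfer the action and the measure to its range $X$.  Thus
$\Gamma$ acts freely on the Borel set $X\subseteq2^\omega$, it preserves
the nonatomic measure $m=F_*\mu$, and each orbit lies in a single
$\approx$-class.  The transformation $T$ is ergodic, and so
Lemma~\ref{lem_approx} applies to $m$.  Put $\delta=1/10$.

\begin{lem}\label{lem_correct}
  There are a Borel set $Y\subseteq X$ with $m(X\smallsetminus Y)<\delta$
  and total Borel functions $g_w$, indexed by the words $w$ in $S$, such
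  that:
  \begin{enumerate}
  \item $g_w(x)=wx$ whenever $x$ and $wx$ both lie in $Y$;
  \item the array $A(x)$ of the functions $g_w$ at $x$ satisfies
    $A(x)\preceq x$ for almost every $x$.
  \end{enumerate}
\end{lem}

\begin{proof}
  The functions of mean zero in $L^2(2^\Gamma)$ have an orthonormal basis
  indexed by the nonempty finite subsets of $\Gamma$, and the torsion-free
  group $\FF_2$ permutes this basis freely.  By Kesten's theorem
  \cite{Kesten}, the simple random walk operator of $\FF_2$ has norm
  $\sqrt3/2<1$ on this space.  Taking a power of it, we obtain
  $s_1,\dots,s_k\in\FF_2$, with repetitions allowed, such that the
  operator $Mf(x)=\frac1k\sum_if(s_ix)$ has norm $\kappa$ on the functions
  of mean zero in $L^2(m)$, where $64\kappa^2|S|\leq1/2$.

  For Borel $B\subseteq X$, let $\partial B$ be the set of $x$ such that
  $s_ix\in B$ for at least $k/4$ indices $i$.  If $m(B)\leq1/8$, then
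  $M1_B-m(B)\geq1/8$ on $\partial B$.  Chebyshev's inequality then gives
  \begin{equation}\label{eq_expand}
    m(\partial B)\leq64\kappa^2m(B)\leq\frac{m(B)}{2|S|}.
  \end{equation}

  Apply Lemma~\ref{lem_approx} to the finitely many group elements
  $\gamma$ of the form $s_i$ or $ts_i^{-1}$ with $t\in S$, obtaining
  functions $\varphi_\gamma$.  Let $N$ be the set of $x\in X$ such that
  $\varphi_\gamma(x)\neq\gamma x$ or $\varphi_\gamma(\gamma^{-1}x)\neq x$
  for one of these $\gamma$.  Since $m$ is invariant, we can arrange that
  $m(N)<\delta/2$.  Define
  \[B_0=N,\qquad B_{n+1}=N\cup\bigcup_{t\in S}t\,\partial B_n.\]
  These sets increase, and $m(B_n)\leq2m(N)$ by \eqref{eq_expand} and
  induction.  Their union $B$ has measure less than $\delta$.  It contains
  $N$, and it contains $t\,\partial B$ for every $t\in S$, because
  $\partial B=\bigcup_n\partial B_n$.  Put $Y=X\smallsetminus B$.

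  For the empty word, let $g_w$ be the identity.  For $t\in S$, let
  $g_{tw}(y)$ be the real which occurs more than $k/2$ times in the list
  \[\varphi_{ts_i^{-1}}\big(g_w(\varphi_{s_i}(y))\big)\qquad(i=1,\dots,k),
  \]
  or the first real in the list if there is no such majority.  The value
  at $y$ of any composition of the $g_w$ is then an entry of the array of
  the $\varphi_\gamma$ at $y$.  Its position is found by finitely many
  comparisons of entries.  So $A(y)$ is computable from the Turing jump of
  that array, and (2) follows.

  We prove (1) by induction on the word.  Suppose that $x,twx\in Y$.  Then
  neither $x$ nor $wx$ lies in $\partial B$.  Hence for more than half of
  the indices $i$, both $s_ix$ and $ws_ix=s_iwx$ lie in $Y$.  For these
  $i$, since $x\notin N$, the induction hypothesis gives
  \[g_w(\varphi_{s_i}(x))=ws_ix=(ts_i^{-1})^{-1}twx.\]
  Since $twx\notin N$, the function $\varphi_{ts_i^{-1}}$ sends this point
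  to $twx$.  Thus $g_{tw}(x)=twx$.
\end{proof}

A point of $Y$ can now compute most of its own $T$-orbit.  The errors may
depend on the starting point, however, and we need one measure which is
computed by almost all points.  The next proof removes this dependence.
We identify a measure $\nu$ with the real
$\{(s,q):q\in\mathbb Q,\ q<\nu([s])\}$.

\begin{lem}\label{lem_recover}
  There is a Borel probability measure $\nu$ on $2^\omega$ such that
  $\nu(C)\geq m(C\cap Y)$ for all Borel sets $C$, and
  $u\oplus\nu\preceq x$ for $m$-almost every $x$.
\end{lem}

\begin{proof}
  Densities of subsets of $\ZZ$ are taken along the intervals $[-n,n]$.
  By the ergodic theorem, after discarding an invariant null set we may
  assume that for all $x\in X$ and $w\in\Lambda$, the set
  $\{n:wT^nx\notin Y\}$ has density less than $\delta$.  Write $g_n$ for
  $g_w$ when $w$ is the word $T^n$, for $n\in\ZZ$.

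  Let $x\in Y$ and let $w$ be any word.  For all $n$ outside a set of
  upper density less than $2\delta$, we have $g_n(x)=T^nx$ and
  $g_w(g_n(x))=wT^nx$.  Since the action is free, $w$ is trivial in
  $\Lambda$ if and only if $\{n:g_w(g_n(x))\neq g_n(x)\}$ has upper
  density less than $1/2$.  So $u$ is arithmetic in $A(x)$.

  We turn to the measure.  For $\ZZ$-sequences of reals $\mathbf a$ and
  $\mathbf b$, let $d(\mathbf a,\mathbf b)$ be the upper density of the
  set where they differ.  This pseudometric is invariant under the shift
  $\sigma$, where $(\sigma\mathbf a)_n=\mathbf a_{n+1}$.  For
  $v\in2^\omega$ and $x\in X$, put
  \[\mathbf g(v)=\langle g_n(v)\rangle_{n\in\ZZ},\qquad
    \mathbf o(x)=\langle T^nx\rangle_{n\in\ZZ}.
  \]
  Then $\sigma^n\mathbf o(x)=\mathbf o(T^nx)$, and
  \begin{equation}\label{eq_close}
    d(\mathbf g(x),\mathbf o(x))<\delta\quad\text{for }x\in Y.
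  \end{equation}
  Say that $n$ \emph{confirms} $v$ if
  \[g_{-n}(g_n(v))=v\quad\text{and}\quad
    d\big(\mathbf g(g_n(v)),\sigma^n\mathbf g(v)\big)<2\delta.
  \]
  Call $v$ \emph{sound} if the set of $n$ which do not confirm it has
  upper density less than $\delta$.  This property is arithmetic in
  $A(v)$.  Say that $v$ \emph{represents} $x\in X$ if $v$ is sound and
  $d(\mathbf g(v),\mathbf o(x))<3\delta$.  We make three observations.

  First, every $x\in Y$ represents itself.  Indeed, by \eqref{eq_close}
  and Lemma~\ref{lem_correct}(1), it is confirmed by every $n$ such that
  $T^nx\in Y$.

  Second, if $v$ is sound and $d(\mathbf g(v),\mathbf o(x))<5\delta$, then
  $v$ represents $x$.  For since $5\delta+\delta+\delta<1$, some $n$
  confirms $v$ and satisfies $g_n(v)=T^nx\in Y$.  For this $n$,
  \[d(\mathbf g(v),\mathbf o(x))\leq
    d\big(\sigma^n\mathbf g(v),\mathbf g(T^nx)\big)+
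    d\big(\mathbf g(T^nx),\mathbf o(T^nx)\big)<3\delta.
  \]

  Third, if $v$ represents $x$, then $v=g_{-n}(T^nx)$ for all $n$ outside
  a set of upper density less than $4\delta$.  As $8\delta<1$, it follows
  that $x$ has at most one representative.

  Let $H(x)$ be the representative of $x$, or the zero real if there is
  none.  By the third observation $H$ is Borel, and by the first it is the
  identity on $Y$.  So $\nu=H_*m$ satisfies $\nu(C)\geq m(C\cap Y)$.

  Now let $x\in Y$ and $j\in\ZZ$.  By \eqref{eq_close}, we have
  $d(\sigma^j\mathbf g(x),\mathbf o(T^jx))<\delta$.  The second
  observation therefore shows that
  \[v\text{ represents }T^jx\iff
    v\text{ is sound and }d(\mathbf g(v),\sigma^j\mathbf g(x))<4\delta.
  \]
  By the third observation and \eqref{eq_close}, any such $v$ is among the
  reals $g_{-n}(g_{n+j}(x))$ for $n\in\ZZ$.  Hence the entire sequence
  $\langle H(T^jx)\rangle_{j\in\ZZ}$ is arithmetic in $A(x)$.  For almost
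  every $x$, the ergodic theorem says that $\nu([s])$ is the density of
  $\{j:H(T^jx)\in[s]\}$ for every $s$.  So $u\oplus\nu$ is arithmetic in
  $A(x)$, and thus $u\oplus\nu\preceq x$, for almost every $x\in Y$.  By
  ergodicity, the same holds for almost every $x\in X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_structure}]
  Part (1) is contained in Lemma~\ref{lem_recover}.  For (2), put
  $c=u\oplus\nu$.  Identify the reals which are not eventually constant
  with the points of $(0,1)$ of which they are the binary expansions.  For
  such $r$, let $Q(r)$ be the lexicographically least $y$ with
  $\nu\{y':y'\leq_\lex y\}\geq r$.  Then $Q_*\mu=\nu$, and $Q(r)$ is
  arithmetic in $\nu\oplus r$.  If $y=Q(r)$ is not an atom of $\nu$, then
  $r=\nu\{y':y'\leq_\lex y\}$.  In that case $r$ is the only preimage of
  $y$, and it is arithmetic in $\nu\oplus y$.

  The restriction of $m$ to $Y$ is nonzero, nonatomic and bounded by
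  $\nu$.  Take the subset of $Y$ where its density with respect to $\nu$
  is positive, so that $m$ and $\nu$ have the same null sets there.
  Removing a null set, we obtain a Borel set $Y'$ of positive measure such
  that every $y\in Y'$ lies in the range of $Q$, is not an atom of $\nu$,
  and satisfies $c\preceq y$.  Put $Z=F^{-1}[Y']$, and let
  $R=Q^{-1}\circ F$ on $Z$.  For $x\in Z$ we have
  \[F(x)\approx c\oplus F(x)\approx c\oplus R(x).\]
  Finally, if $C\subseteq Z$ is Borel, then $\mu(C)=m(F[C])$ and
  $\mu(R[C])=\nu(F[C])$, and these numbers vanish together.
\end{proof}

The error correction depended on two commuting groups, and so our
argument does not settle the following.

\begin{question}
  Is every treeable countable Borel equivalence relation eventually
  reducible to $\equiv_\infty$?
\end{question}

\end{document}
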